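# Compact endomorphisms of Dales–Davie algebras: a short proof and an endpoint counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feinstein and Kamowitz proved that if $\phi$ induces a compact endomorphism of a non-quasi-analytic Dales–Davie algebra on $[0,1]$, then $|\phi'|<1$ on $(0,1)$. We prove this theorem using only one cutoff function, Taylor's formula and the definition of a compact operator. We also give a short proof of their description of the spectrum. Finally, a cubic polynomial shows that the theorem cannot be extended to the endpoints, which disproves their conjecture that $\|\phi'\|_\infty<1$.

## 1. Introduction

A *weight* is a sequence of positive numbers $M=(M_n)_{n\ge0}$ with $M_0=1$ and $M_{n+m}\ge\binom{n+m}{n}M_nM_m$. The Dales–Davie algebra [2] is

$$D=D([0,1],M)=\Big\{f\in C^\infty([0,1]):\ \|f\|=\sum_{n\ge0}\frac{\|f^{(n)}\|_\infty}{M_n}<\infty\Big\}.$$

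It is a complex Banach space containing the polynomials, and Leibniz's rule gives $\|fg\|\le\|f\|\,\|g\|$. The weight is *non-quasi-analytic* if $\sum M_{n-1}/M_n<\infty$.

A map $\phi:[0,1]\to[0,1]$ *induces a compact endomorphism* if $Tf=f\circ\phi$ defines a compact operator on $D$. Taking $f(x)=x$ shows that such a $\phi$ belongs to $D$, so it is smooth.

The main result of Feinstein and Kamowitz [3, Theorem 1.5] is the following.

**Theorem 1.** *Let $M$ be a non-quasi-analytic weight, and let $\phi$ induce a compact endomorphism $T$ of $D$. Then $|\phi'(p)|<1$ for every $p\in(0,1)$. In particular, $\|\phi'\|_\infty<1$ if $|\phi'|$ attains its maximum in $(0,1)$.*

They also determined the spectrum [3, Theorems 1.1, 2.4 and 2.5].

**Theorem 2.** *Let $M$ be any weight, and let $\phi$ induce a compact endomorphism $T$ of $D$. Then $\phi$ has a unique fixed point $p$, we have $|\phi'(p)|<1$, and*

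$$\sigma(T)=\{0,1\}\cup\{\phi'(p)^n:n\ge1\}.$$

*Every non-zero point of $\sigma(T)$ is an eigenvalue of algebraic multiplicity one.*

The proof in [3] establishes geometric multiplicity one. Ours gives algebraic multiplicity one with no extra work.

### Previous proofs

The only proof of Theorem 1 known to me is the original one. It translates $\phi$ so that $p$ becomes a fixed point, and then turns the translated map into a compact endomorphism of the algebra on a smaller interval. Besides cutoff functions, it uses four ingredients.

1. The fixed-point case [3, Theorem 1.1]. This rests on Kamowitz's theorem [9] that the images of the iterates of $\phi$ shrink to a point.
2. The preliminary bound $\|\phi'\|_\infty\le1$ [3, Theorem 1.2], which makes the smaller interval invariant. This rests on the theorem from [10] that analytic strict contractions induce compact endomorphisms, proved by estimates on Faà di Bruno's formula.
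3. A lemma transferring compactness between algebras on different intervals [3, Lemma 1.3].
4. A separate argument for the case where $\phi'=1$ on a subinterval [3, Lemma 1.4].

Later papers treat the disc and the circle [4], give another proof of the fixed-point case [5, Lemma 2.2], and extend the spectral formula to other plane sets and to Riesz endomorphisms [4, 5]. These arguments also rely on [9].

Ishikawa bounds derivatives at periodic points by filtering a function space according to order of vanishing. He treats bounded composition operators on spaces of smooth functions [7], and compact weighted composition operators on spaces of holomorphic functions [8, Theorem 1.3]. His compactness argument uses the fact that only the zero function vanishes to infinite order, which is false in the setting of Theorem 1.

### What is new

Our proof of Theorem 1 (Section 2) needs none of the ingredients 1–4. We keep from [3] the idea of translating and cutting off. The simplification is that the resulting operator need not be an endomorphism. It is enough that it acts triangularly on Taylor expansions at $p$, as in [7, 8], because F. Riesz's classical argument with a chain of closed subspaces then applies directly. No invariant interval, iteration, spectral theory or case distinction is needed.

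Our proof of Theorem 2 (Section 3) uses only textbook spectral theory of compact operators. It obtains the eigenvalues and their multiplicities together from one triangular matrix.

Feinstein and Kamowitz conjectured that compactness forces $\|\phi'\|_\infty<1$ [3, after Theorem 1.1]. They asked specifically whether, for some weight, an analytic $\phi$ with $\phi'(1)=1$ and $0<\phi(1)<1$ can induce a compact endomorphism [3, after Theorem 1.5]. Section 4 gives the following answer, which to my knowledge is new.

**Theorem 3.** *Let $M_n=(n!)^s$ with $1<s<3/2$. The polynomial*

$$\phi(x)=\frac1{24}+x-\frac{x^2}{6}+\frac{x^3}{12}$$

*induces a compact endomorphism of $D$, although $\phi'(0)=1$.*

These weights are non-quasi-analytic, so the restriction to $(0,1)$ in Theorem 1 is necessary. The reflection $x\mapsto1-x$ induces an isometry of $D$, so $1-\phi(1-x)$ answers the question exactly as it was posed.

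## 2. Proof of Theorem 1

We need the standard fact that $D$ contains cutoff functions. For completeness we include the classical construction by repeated averaging (compare [6, Theorem 1.3.5]).

**Lemma.** *If $M$ is non-quasi-analytic and $J\subset(0,1)$ is compact, then some $\chi\in D$ equals $1$ on $J$ and vanishes near $0$ and $1$.*

*Proof.* Choose $\delta>0$ and a continuous $u:\mathbb R\to[0,1]$ that equals $1$ within distance $\delta$ of $J$ and vanishes outside $[2\delta,1-2\delta]$. Choose $b_k>0$ with $\sum b_k<\delta$ and $b_k=2M_{k-1}/M_k$ for all large $k$. Let $U_k$ be independent random variables, uniform on $[-b_k,b_k]$, and put

$$u_n(x)=\mathbb E\,u\Big(x+\sum_{k>n}U_k\Big),\qquad \chi=u_0.$$

Then $\chi=1$ on $J$, and $\chi$ vanishes near $0$ and $1$. Each $u_n$ is continuous and bounded by $1$. Since $u_{n-1}(x)$ is the average of $u_n$ over $[x-b_n,x+b_n]$,

$$u_{n-1}'(x)=\frac{u_n(x+b_n)-u_n(x-b_n)}{2b_n}.$$

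Applying this repeatedly shows that $\chi$ is smooth and that $\|\chi^{(n)}\|_\infty\le(b_1\cdots b_n)^{-1}=O(2^{-n}M_n)$. Hence $\chi\in D$. ∎

**Proof of Theorem 1.** Fix $p\in(0,1)$, put $a=\phi'(p)$, and take $\chi$ from the Lemma with $J=\{p\}$. For $f\in D$, extend $\chi f$ by zero to a smooth function on $\mathbb R$, and define

$$Sf(y)=(\chi f)\big(p+y-\phi(p)\big),\qquad y\in[0,1].$$

Translation and restriction do not increase the sup norm of any derivative, so $\|Sf\|\le\|\chi\|\,\|f\|$. Therefore $K=TS$ is a compact operator on $D$. Explicitly,

$$Kf(x)=(\chi f)\big(p+\phi(x)-\phi(p)\big).$$

Consider the decreasing chain of closed subspaces

$$I_n=\{f\in D: f^{(j)}(p)=0\text{ for }0\le j<n\},\qquad n\ge0.$$

If $f\in I_n$, then $f$ and $\chi f$ both have the form $c(x-p)^n+O(|x-p|^{n+1})$, with the same $c$ because $\chi(p)=1$. Since $\phi(x)-\phi(p)=a(x-p)+O(|x-p|^2)$, it follows that

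$$Kf-a^nf\in I_{n+1}\qquad(f\in I_n).\tag{1}$$

We have $(x-p)^n\in I_n\setminus I_{n+1}$. Rescaling this function and subtracting a nearly closest element of $I_{n+1}$ gives $f_n\in I_n$ with

$$\operatorname{dist}(f_n,I_{n+1})=1,\qquad\|f_n\|\le2.$$

For $m>n$, (1) gives $Kf_m\in I_m\subset I_{n+1}$, and hence

$$\|Kf_n-Kf_m\|\ge\operatorname{dist}(a^nf_n,I_{n+1})=|a|^n.$$

If $|a|\ge1$, then $(Kf_n)$ has no convergent subsequence, which contradicts the compactness of $K$. So $|a|<1$. ∎

## 3. Proof of Theorem 2

We use the spectral radius formula and two standard facts about a compact operator $A$ on a Banach space [11, Chapter 4].

- If $\lambda\ne0$ and $A-\lambda$ is injective, then it is invertible.
- The eigenvectors of $A$ with eigenvalues of modulus at least $1$ span a finite-dimensional space.

By the intermediate value theorem, $\phi$ has a fixed point $p\in[0,1]$. Define $a=\phi'(p)$ and $I_n$ as above. The Taylor expansion that gave (1), now without $\chi$, gives

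$$Tf-a^nf\in I_{n+1}\qquad(f\in I_n),\tag{2}$$

where $a^0=1$. In particular, $T$ restricts to a compact operator on each $I_n$.

**Step 1: the iterates $\phi_j$ of $\phi$ converge geometrically to $p$.** This step adapts an idea from [5, Lemma 2.2], while avoiding its appeal to [9].

Suppose that $Tf=\lambda f$ with $0\ne f\in I_1$. Then $f$ is continuous and non-constant, so it takes infinitely many values. Its powers $f^k$ are therefore linearly independent. Since $T(f^k)=\lambda^kf^k$, the second fact forces $|\lambda|<1$.

Thus $T|_{I_1}$ has spectral radius less than some $r\in(0,1)$. Applying $T^j$ to the function $x-p$ gives a constant $C$ with

$$\|\phi_j-p\|\le Cr^j\qquad(j\ge1).\tag{3}$$

Hence $p$ is the only fixed point. Since $\phi_j'(p)=a^j$, we also get $|a|\le r<1$.

**Step 2: reduction to a matrix.** Fix $\lambda\ne0$ and choose $m\ge1$ with $r^m<|\lambda|$. If $f\in I_m$ and $Tf=\lambda f$, then Taylor's formula and (3) give

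$$|f(x)|=|\lambda|^{-j}|f(\phi_j(x))|\le\frac{C^m\|f^{(m)}\|_\infty}{m!}\Big(\frac{r^m}{|\lambda|}\Big)^j\longrightarrow0\qquad(j\to\infty).$$

So $T-\lambda$ is injective on $I_m$, and hence invertible there.

Let $\overline T$ be the operator induced by $T$ on $D/I_m$. For each $k\ge1$, the quotient map takes $\ker(T-\lambda)^k$ bijectively onto $\ker(\overline T-\lambda)^k$. Indeed, if $(T-\lambda)^kf\in I_m$, then exactly one $h\in I_m$ satisfies $(T-\lambda)^k(f-h)=0$.

By (2), the matrix of $\overline T$ in the basis $1,x-p,\dots,(x-p)^{m-1}$ is triangular, with diagonal $1,a,\dots,a^{m-1}$. Also $|a|^n<|\lambda|$ for $n\ge m$. The algebraic multiplicity of $\lambda$ for $T$ is therefore the number of $n\ge0$ with $a^n=\lambda$. This number is at most one, because $|a|<1$ and $\lambda\neq0$.

Finally, every non-zero point of $\sigma(T)$ is an eigenvalue, and $0\in\sigma(T)$ because $D$ is infinite-dimensional. ∎

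## 4. Proof of Theorem 3

We have $\phi'(x)=1-x/3+x^2/4\in[8/9,1]$ for $0\le x\le4/3$. Hence $\phi$ maps $[0,1]$ onto $J=[1/24,23/24]$. We show that composition with $\phi$ greatly reduces the norms of high-frequency exponentials, and then expand in a Fourier series.

**Step 1: a complex estimate.** We claim that

$$|\operatorname{Im}\phi(z)|\le r-\frac{r^3}{72}\qquad\text{whenever }\operatorname{dist}(z,[0,1])\le r\le\frac13.\tag{4}$$

Write $z=x+iy$. Then

$$\operatorname{Im}\phi(z)=y\Big(1-\frac x3+\frac{x^2}4-\frac{y^2}{12}\Big),$$

and the bracket is positive in this region. If $x\ge0$, then $x\le4/3$, so $|\operatorname{Im}\phi(z)|\le|y|-|y|^3/12$, where $|y|\le r$.

If $x<0$, put $\rho=|z|\le r$. Using $y^2=\rho^2-x^2$ and $|y|\le\rho\,(1-x^2/(2\rho^2))\le\rho$, we obtain

$$\begin{aligned}
\frac{|\operatorname{Im}\phi(z)|}{\rho}
&\le\Big(1-\frac{x^2}{2\rho^2}\Big)\Big(1-\frac{\rho^2}{12}\Big)+\frac{|x|}3+\frac{x^2}3\\
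&\le1-\frac{\rho^2}{12}+\frac{|x|}3-\frac{2x^2}{5\rho^2}\\
&\le1-\frac{\rho^2}{12}+\frac{5\rho^2}{72}=1-\frac{\rho^2}{72}.
\end{aligned}$$

The second line uses $\frac1{24}+\frac13\le\frac1{10\rho^2}$, and the third maximizes a quadratic in $|x|$. Since $r-r^3/72$ increases on $[0,1/3]$, (4) follows in both cases.

**Step 2: exponentials.** Put $g(t)=\sum_{n\ge0}t^n/M_n$ for $t\ge0$. This is the norm of $e^{itx}$ in $D$. We claim that $e^{\pm it\phi}\in D$ for $t\ge2$, and that

$$\|e^{\pm it\phi}\|=O\big(t^{-2}g(t)\big)\qquad(t\to\infty).\tag{5}$$

Let $h=e^{\pm it\phi}$ with $t\ge2$. Cauchy's estimate and (4) give

$$\|h^{(n)}\|_\infty\le n!\,r^{-n}\exp(tr-tr^3/72)\qquad(0<r\le1/3).$$

For $1\le n\le t/3$, take $r=n/t$ and use $n!\le en(n/e)^n\le t(n/e)^n$. For $n>t/3$, take $r=1/3$. Together with $\|h\|_\infty=1$, this yields

$$\|h^{(n)}\|_\infty\le
\begin{cases}
t^{n+1}\exp\big(-n^3/(72t^2)\big),&0\le n\le t/3,\\
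n!\,(3e)^n,&n>t/3.
\end{cases}$$

Since $s<3/2$, we can fix $\beta$ with $2/3<\beta<1/s$. Divide the bounds by $M_n\ge1$ and sum, splitting the first range at $n=t^\beta$:

$$\|h\|\le(t^\beta+1)\,t^{t^\beta+1}+t\exp\big(-t^{3\beta-2}/72\big)\,g(t)+\sum_{n\ge0}\frac{(3e)^n}{(n!)^{s-1}}.$$

The middle term is $O(t^{-2}g(t))$ because $\beta>2/3$. The last term is a finite constant because $s>1$, and the first is $\exp(O(t^\beta\log t))$. With $N=\lfloor(t/2)^{1/s}\rfloor$ we have

$$g(t)\ge t^N/N^{sN}\ge2^N.$$

Since $\beta<1/s$, the first and last terms are also $O(t^{-2}g(t))$. This proves (5).

**Step 3: Fourier expansion.** Take $\chi$ from the Lemma, equal to $1$ on $J$. For $f\in D$ and $k\in\mathbb Z$, set

$$c_k(f)=\int_0^1\chi(x)f(x)e^{-2\pi ikx}\,dx.$$

Integration by parts gives $|2\pi k|^n|c_k(f)|\le\|(\chi f)^{(n)}\|_\infty$. Dividing by $M_n$ and summing over $n$, we find that the functional $c_k$ has norm at most $\|\chi\|/g(2\pi|k|)$.

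The function $\chi f$ has a smooth $1$-periodic extension, so it is the sum of its Fourier series. Since $\chi\circ\phi=1$, we have pointwise

$$f\circ\phi=\sum_{k\in\mathbb Z}c_k(f)\,e^{2\pi ik\phi}.$$

By (5), the rank-one operator $f\mapsto c_k(f)e^{2\pi ik\phi}$ has norm $O(k^{-2})$ as $|k|\to\infty$. The series therefore converges in operator norm. Hence $f\mapsto f\circ\phi$ maps $D$ into $D$ and is compact, indeed nuclear. ∎

Theorem 2 has the same form as the Caughran–Schwartz theorem for compact composition operators on $H^2$ [1]. Whether Theorem 1 extends to quasi-analytic weights with $(n!/M_n)^{1/n}\to0$ is not settled in [3], and we do not address it here.
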